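\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Ex}{\operatorname{Ex}}

\begin{document}

\title[Distribution of test elements]{The distribution of test elements in free, surface and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least constant for which the test elements of a free or surface group form a net with respect to every finite generating set. It is $2n$ for a free group of rank $n\geq 2$, $2n+2$ for an orientable surface group of genus $n\geq 2$, and $n$ for a non-orientable surface group of genus $n\geq 3$. We then show that in every non-cyclic torsion-free hyperbolic group the test elements form a net and are dense in the profinite topology. Outside an exponentially negligible set, they are exactly the elements that no homomorphism to $\Z$ sends to $1$. It follows that they are generic if and only if the first Betti number is at most one. For free groups and orientable surface groups with their standard generators we obtain their exact density.
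\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group generated by a finite set $X$. We write $|g|$ for the word length of $g\in G$ with respect to $X$, and $d(g,h)=|g^{-1}h|$ for the word metric. A subset of $G$ is a \emph{$C$-net} if it meets every closed ball of radius $C$, and a \emph{net} if it is a $C$-net for some $C$.

Following Shpilrain \cite{Shpilrain}, we call $g\in G$ a \emph{test element} if the only endomorphisms of $G$ fixing $g$ are automorphisms. The set of test elements is denoted by $\T$. Turner \cite{Turner} showed that the test elements of a free group of finite rank are the elements lying in no proper retract. This was extended to hyperbolic surface groups by O'Neill and Turner \cite{OT}, and to all torsion-free hyperbolic groups by Groves \cite{Groves}.

Using pro-$p$ completions, Snopce and Tanushevski \cite{ST} proved that $\T$ is a net in free groups and in hyperbolic surface groups. Their constants are $3n-2$ for a free group of rank $n$, $161n+8\cdot 25^n(n-1)(16n+1)+33$ for an orientable surface group of genus $n$, and $5n-5$ for a non-orientable surface group of genus $n$. Our first theorem gives the optimal values. By the \emph{standard generators} we mean a basis of a free group, or the generators in the presentations
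\[\langle a_1,b_1,\ldots,a_n,b_n\mid [a_1,b_1]\cdots[a_n,b_n]\rangle,\qquad \langle a_1,\ldots,a_n\mid a_1^2\cdots a_n^2\rangle.\]

\begin{thmx}\label{optimal}
With respect to every finite generating set, $\T$ is
\begin{enumerate}[(i)]
\item a $2n$-net in a free group of rank $n\geq 2$;
\item a $(2n+2)$-net in an orientable surface group of genus $n\geq 2$;
\item an $n$-net in a non-orientable surface group of genus $n\geq 3$.
\end{enumerate}
For the standard generators, none of these constants can be lowered.
\end{thmx}

The net property itself holds far more generally. Let $G^2$ be the subgroup generated by the squares in $G$; it has finite index.

\begin{thmx}\label{net}
Let $G$ be a non-cyclic torsion-free hyperbolic group. There is an element $s\in G^2$ such that, for every $x\in G^2$, at least one of $x$ and $xs$ is a test element. In particular, $\T$ is a net.
\end{thmx}

Let $B(k)$ and $S(k)$ be the ball and the sphere of radius $k$ about the identity. The \emph{upper} and \emph{lower asymptotic densities} $\overline{\rho}_X(Y)$ and $\underline{\rho}_X(Y)$ of $Y\subseteq G$ are the upper and lower limits of $|Y\cap B(k)|/|B(k)|$. If this ratio tends to $1$, then $Y$ is \emph{generic}; if it tends to $0$ (exponentially fast), then $Y$ is \emph{(exponentially) negligible}. Every net has positive lower density \cite[Lemma~1.2]{ST}.

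Kapovich, Rivin, Schupp and Shpilrain \cite{KRSS} computed the density of $\T$ in the free group of rank two. Their question whether $\T$ is negligible in higher rank was answered negatively in \cite{ST}. They also raised the following problem.

\begin{question}[{cf.\ \cite[Problem~5.4]{KRSS}}]\label{question}
Let $G$ be a one-ended torsion-free hyperbolic group. Is $\T$ generic in $G$?
\end{question}

There is one evident obstruction. Call $g\in G$ \emph{visible} if $\varphi(g)=1$ for some homomorphism $\varphi:G\to\Z$, and let $\V$ be the set of visible elements. In this case $h\mapsto g^{\varphi(h)}$ is an endomorphism with cyclic image that fixes $g$. So $\T\cap\V=\emptyset$ whenever $G$ is not cyclic. Asymptotically, there is no other obstruction.

\begin{thmx}\label{generic}
Let $G$ be a non-cyclic torsion-free hyperbolic group. With respect to every finite generating set, $G\setminus(\T\cup\V)$ is exponentially negligible.
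\end{thmx}

For a free group with a basis as generating set, Theorem~\ref{generic} already follows from results of Puder \cite{Puder} and Kapovich \cite{Kapovich}. They show that a generic element is primitive in every subgroup of smaller rank that contains it.

Visible elements of orientable surface groups were counted by Antol\'in, Ciobanu and Viles \cite{ACV}, and their count shows that the answer to Question~\ref{question} can be negative. Theorem~\ref{generic} decides the question for every group and every generating set. Let $b$ denote the first Betti number of $G$.

\begin{corx}\label{dichotomy}
Let $G$ be a non-cyclic torsion-free hyperbolic group and $X$ a finite generating set. If $b\leq 1$, then $\T$ is generic. If $b\geq 2$, then $0<\underline{\rho}_X(\T)\leq\overline{\rho}_X(\T)<1$.
\end{corx}

\begin{corx}\label{exact}
Let $G$ be a free group of rank $n\geq 2$ or an orientable surface group of genus $n\geq 2$, with its standard generators. Then
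\[\lim_{k\to\infty}\frac{|\T\cap S(2k)|}{|S(2k)|}=1-\frac{2^b-2}{(2^b-1)\zeta(b)},\]
\[\lim_{k\to\infty}\frac{|\T\cap S(2k+1)|}{|S(2k+1)|}=1-\frac{2^b}{(2^b-1)\zeta(b)}.\]
The mean of these limits, the annular density of $\T$, is $1-1/\zeta(b)$. In the free case,
\[\overline{\rho}_X(\T)=1-\frac{n2^n-2n+1}{n(2^n-1)\zeta(n)},\qquad
\underline{\rho}_X(\T)=1-\frac{n2^n-1}{n(2^n-1)\zeta(n)}.\]
\end{corx}

In general the density depends on $X$ (Remark~\ref{depends}). For the remaining groups with $b\geq2$, including non-orientable surface groups, Theorem~\ref{generic} reduces its computation to counting visible elements, which we do not carry out.

Finally, we extend \cite[Theorem~E]{ST} from surface groups to hyperbolic groups.

\begin{thmx}\label{profinite}
The test elements of a non-cyclic torsion-free hyperbolic group are dense in the profinite topology.
\end{thmx}

Several ideas in the proofs come from earlier work. Theorem~\ref{optimal} keeps the strategy of \cite{ST}, which is to move into $G^2$ and then multiply by squares, and combines it with the quadratic invariant familiar from the theory of Demushkin groups \cite{Labute}. For Theorems~\ref{net} and~\ref{generic} we describe all retracts by graphs of minimal length. This method goes back to Arzhantseva and Ol'shanskii \cite{AO}; the versions closest to ours are in \cite{KW,Souto,WW,LM}. The observation that an edge crossed once forces primitivity is used in \cite{Puder,Kapovich}. The invariant behind Theorem~\ref{net} is a mod $2$ analogue of the counting quasimorphisms of Brooks \cite{Brooks}. We make it exact by tuning a parameter, in the spirit of the canonical cylinders of Rips and Sela \cite{RS}.

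\section{Preliminaries}

We gather here the results that will be quoted later. A \emph{retract} of $G$ is a subgroup $R$ admitting a homomorphism $G\to R$, a \emph{retraction}, that is the identity on $R$. Conjugates and free factors of retracts are retracts. In a torsion-free group a proper retract has infinite index, because it meets the infinite kernel of the retraction trivially.

\begin{thm}[\cite{Groves}]\label{retract theorem}
An element of a torsion-free hyperbolic group is a test element if and only if it lies in no proper retract.
\end{thm}

The next lemma is well known.

\begin{lem}\label{ranks}
A proper retract $R$ of a group as in Theorem~\ref{optimal} is free. Its rank is less than $n$ in case (i), and at most $n$ in case (ii).
\end{lem}
\begin{proof}
Subgroups of infinite index in these groups are free. Case (i) holds because free groups of finite rank are Hopfian. In case (ii), the retraction embeds $H^1(R,\F_2)$ in $H^1(G,\F_2)\cong\F_2^{2n}$. The image is isotropic for the non-degenerate cup product, since $H^2(R,\F_2)=0$.
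\end{proof}

For the rest of this section, $G$ is a non-cyclic torsion-free hyperbolic group with a finite generating set $X$. Paths in $G$ are edge paths in the Cayley graph. We write
\[(x|y)_w=\tfrac12\bigl(d(w,x)+d(w,y)-d(x,y)\bigr),\qquad (x|y)=(x|y)_1.\]
Fix $\delta$ such that $(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta$ for all points, and such that each vertex of a geodesic $[w,x]$ at distance at most $(x|y)_w$ from $w$ is within $\delta$ of a vertex of $[w,y]$.

A path is \emph{$K$-straight} if each subpath, with endpoints $x,y$ say, has length at most $Kd(x,y)+K$ and is at Hausdorff distance at most $K$ from every geodesic $[x,y]$. If $x,y,z$ occur in this order on such a path, then $(x|z)_y\leq K$. We use the following standard facts.
\begin{enumerate}[(H1)]
\item There are $\lambda>1$ and $C_0$ with $\lambda^k\leq|S(k)|\leq|B(k)|\leq C_0\lambda^k$ for all $k$ \cite{Coornaert}.
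\item The centralizer of a non-trivial element is infinite cyclic and undistorted \cite[III.$\Gamma$.3]{BH}. In particular, an element has at most one square root.
\item For every $C$ there are $\Lambda$ and $K$ with the following property. If every subpath of length at most $\Lambda$ of a path $\gamma$ is at most $C$ longer than the distance between its endpoints, then $\gamma$ is $K$-straight \cite[Chapter~3]{CDP}.
\item There are $\varepsilon>0$ and a symmetric function $\eta$ on $G\times G$, satisfying the triangle inequality, with $\frac12e^{-\varepsilon(x|y)}\leq\eta(x,y)\leq e^{-\varepsilon(x|y)}$ for all $x,y$ \cite[5.16]{Vaisala}. (Note that $\eta(x,x)>0$.)
\item A quasiconvex subgroup of infinite index has exponential growth rate less than $\lambda$ with respect to $X$ \cite[Theorem~1.1]{DFW}.
\end{enumerate}
A retraction is Lipschitz, so retracts are undistorted, hence quasiconvex and finitely presented. In particular, (H5) applies to proper retracts.

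Part (a) of the next theorem is what we need from the existence of Makanin--Razborov diagrams.

\begin{thm}\label{MR}
\begin{enumerate}[(a)]
\item \textup{(\cite{Sela}, \cite{WR})} There is a finite list of finitely generated torsion-free groups such that every endomorphism of $G$ has the form $\psi\circ\pi$, where $\pi$ maps $G$ onto a group $L$ in the list and $\psi:L\to G$ is injective on every one-ended free factor of $L$.
\item \textup{(\cite{Delzant})} Only finitely many conjugacy classes of subgroups of $G$ are isomorphic to a given finitely presented one-ended group.
\end{enumerate}
\end{thm}

\begin{lem}\label{one-ended}
The one-ended retracts of $G$ form finitely many conjugacy classes.
\end{lem}
\begin{proof}
Write a retraction onto a one-ended retract $H$ as $\psi\circ\pi$, as in Theorem~\ref{MR}~(a). Then $\pi(H)\cong H$, so by the Kurosh theorem $\pi(H)$ lies in a conjugate $J$ of a one-ended factor in the Grushko decomposition of $L$. Now $H=\psi\pi(H)\subseteq\psi(J)\subseteq\psi(L)=H$, and $\psi$ is injective on $J$. Hence $H\cong J$. This leaves finitely many isomorphism types, and Theorem~\ref{MR}~(b) applies.
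\end{proof}

Let $\alpha:G\to\Z^b$ be the abelianization modulo torsion. An element $g$ is visible exactly when $\alpha(g)$ is a primitive vector.

\begin{thm}\label{statistics}
Suppose that $b\geq1$.
\begin{enumerate}[(a)]
\item \textup{(\cite[Theorem~1.1]{CS})} $|\ker\alpha\cap S(k)|=O(\lambda^kk^{-b/2})$.
\item \textup{(\cite[Theorem~1.6]{Cantrell})} For $g$ uniformly distributed in $S(k)$, the law of $\alpha(g)/\sqrt{k}$ converges to a Gaussian law.
\item \textup{(\cite[Section~4]{ACV})} For $G$ and $X$ as in Corollary~\ref{exact}, the ratio $|\V\cap S(k)|/|S(k)|$ tends to $\frac{2^b-2}{(2^b-1)\zeta(b)}$ along even $k$ and to $\frac{2^b}{(2^b-1)\zeta(b)}$ along odd $k$.
\end{enumerate}
\end{thm}

\section{Proofs of the theorems}

Let $F$ be a free group of finite rank, and write $\bar g$ for the image of $g$ in $\overline F=F/F^2$. The Magnus expansion over $\F_2$ of an element of $F^2$ has no linear term. Its quadratic term therefore defines a conjugation-invariant homomorphism $q:F^2\to\overline F\otimes\overline F$, and $q(g^2)=\bar g\otimes\bar g$. Once a basis of $\overline F$ is chosen, the values of $q$ are symmetric matrices.

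Let $G$ be either $F$ or an orientable surface group, presented in the standard way as a quotient of $F$. Then $G/G^2=\overline F$. Put $\omega=0$ in the first case, and $\omega=q([a_1,b_1]\cdots[a_n,b_n])$ in the second, where $\omega$ is non-singular. On $G^2$ the map $q$ is defined modulo $\omega$. Thus each $w\in G^2$ has two \emph{associated matrices} $Q$ and $Q+\omega$, equal in the free case. Multiplying $w$ by a conjugate of $y^{\pm2}$ adds $\bar y\otimes\bar y$ to both.

\begin{lem}\label{matrices}
\begin{enumerate}[(a)]
\item If $w\in G^2$ lies in a retract $R$, then one of its associated matrices has rank at most $\rk R$.
\item If $Q$ is symmetric and $v\notin\operatorname{Im}Q$, then $\rk(Q+v\otimes v)=\rk Q+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Applying the retraction shows that $w$ is a product of squares of elements of $R$. So one associated matrix is a sum of terms $\bar y\otimes\bar y$ with $\bar y$ in the image of $R$, a space of dimension at most $\rk R$.

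(b) The kernel of $Q+v\otimes v$ is $\ker Q\cap v^{\perp}$. It has codimension one in $\ker Q$ because $v\notin\operatorname{Im}Q=(\ker Q)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
Let $w\in G$. Choose elements $x_i\in X$ whose images $e_i$ form a basis of $G/G^2$, and a product $u$ of distinct $x_i$ with $wu\in G^2$. We regard $u$ as a word that need not stay reduced, and write $\ell(u)$ for its number of letters.

In cases (i) and (ii) we modify $u$. Appending $y^2$ to $u$, or replacing a subword $y$ of $u$ by $y^{-1}$, multiplies $wu$ by a conjugate of $y^{\pm 2}$. Both operations keep $wu$ in $G^2$ and add $\bar y\otimes\bar y$ to its associated matrices.

Suppose that an associated matrix $Q$ of $wu$ is singular, with image $I$. A \emph{step} for $Q$ is the following. If $u$ contains a letter $x_i^{\pm1}$ with $e_i\notin I$, invert one such letter. Otherwise append $x_i^2$ for some $e_i\notin I$. By Lemma~\ref{matrices}~(b), a step raises the rank of $Q$ by one. After any number of steps, each $x_i$ occurs at most twice in $u$. A step either preserves $\ell(u)$ or ends with $\ell(u)\leq2(\dim I+1)$.

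(i) Perform steps until $Q$ has rank $n$. Then $\ell(u)\leq2n$, and $wu$ is a test element by Lemma~\ref{ranks}, Lemma~\ref{matrices}~(a) and Theorem~\ref{retract theorem}.

(ii) By the same three results, it suffices to make both associated matrices $Q,Q'$ have rank greater than $n$, with $\ell(u)\leq2n+2$. Their images always satisfy $I+I'=G/G^2$, since $Q+Q'=\omega$ is non-singular. Initially $\ell(u)\leq 2n$. If one of the matrices, say $Q$, has rank at most $n$, perform steps until its rank is $n$. We now have
\[\ell(u)\leq2n,\qquad\dim I=n,\qquad\dim I'\geq n.\]
If $\dim I'\geq n+2$, one more step for $Q$ finishes the proof. So assume $\dim I'\leq n+1<2n$, which gives $\dim(I\cap I')\leq1$. If some $e_i$ lies outside $I\cup I'$, appending $x_i^2$ raises both ranks.

In the remaining case, say that $x_i^{\pm1}$ has type $1$ if $e_i\in I\setminus I'$, and type $2$ if $e_i\in I'\setminus I$. Both types exist because $I$ and $I'$ are proper subspaces, and at most one $x_i$ has neither type. For each type missing from $u$, append $x_ix_i^{-1}$ with $x_i$ of that type. If at most one type was missing, then $\ell(u)\leq2n+2$. If both were missing, then $u$ had at most two letters, and now $\ell(u)\leq6\leq2n+2$.

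Let $y$ be a shortest subword of $u$ containing both types. Then $\bar y$ is the sum of a vector in $I\setminus I'$, a vector in $I'\setminus I$ and a vector in $I\cap I'$. Hence $\bar y\notin I\cup I'$, and inverting $y$ raises both ranks without changing $\ell(u)$.

(iii) Let $z=a_1\cdots a_n$. Then $z\notin G^2$, and $z$ has finite order in the abelianization. Let $\varrho$ be a retraction onto a proper retract $R$. Since $R$ is free, $\varrho(z)\in[R,R]\subseteq G^2$. Thus $\varrho(zG^2)\subseteq G^2$, and $\varrho$ fixes no element of $zG^2$. Therefore $zG^2\subseteq\T$. As $G/G^2$ has dimension $n$, this coset is an $n$-net.

For optimality, let $w$ be a word in the standard generators shorter than the stated constant. We show that $w\notin\T$. Suppose first that some generator occurs exactly once in $w$. In cases (i) and (ii), $w$ is then visible. In case (iii), let $a_i$ occur once and choose $a_j$ that does not occur. The homomorphism sending $a_i$ to $1$, $a_j$ to $-1$ and the other generators to $0$ shows that $w$ is visible.

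Otherwise the set $Y$ of generators occurring in $w$ has size at most $n-1$, $n$ or $(n-1)/2$, respectively. It suffices to find a homomorphism $G\to\langle Y\rangle$ fixing $Y$. This is clear in case (i).

In case (ii), if exactly one of $a_i,b_i$ lies in $Y$, send the other to $1$. Let $p$ be the number of pairs $\{a_i,b_i\}$ contained in $Y$, and $p'$ the number disjoint from $Y$. Then $p'\geq p$. The relator becomes a product, in some order, of $p$ prescribed commutators and $p'$ commutators in $\langle Y\rangle$ that we may choose. Conjugates and inverses of commutators are commutators, so we can move the latter to the right and choose them to cancel the former. Case (iii) is the same, with squares in place of commutators.
\end{proof}

From now on, $G$ is a non-cyclic torsion-free hyperbolic group with a fixed finite generating set $X$.

\begin{definition}
A \emph{$G$-graph} is a finite connected graph with a base vertex, a subgroup $A_v\leq G$ for each vertex $v$, and a label $h_e\in G$ for each oriented edge $e$, where $h_{\bar e}=h_e^{-1}$. The \emph{length} of $e$ is $|h_e|$.

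A \emph{path} is a sequence $p=(a_0,e_1,a_1,\ldots,e_k,a_k)$, where $e_1\ldots e_k$ is an edge path and $a_i$ lies in the group of its $i$-th vertex. It is \emph{reduced} if $a_i\neq1$ whenever $e_{i+1}=\bar e_i$. Its \emph{value} is $[p]=a_0h_{e_1}a_1\cdots h_{e_k}a_k$. We fix geodesic words for the labels, with inverse words for opposite edges, and for the elements of the vertex groups. The \emph{trace} of $p$ is the path in $G$ from $1$ to $[p]$ spelled by these words.

Regard the graph as a graph of groups with trivial edge groups. It \emph{carries} $R\leq G$ if $p\mapsto[p]$ is an isomorphism from its fundamental group at the base vertex onto $R$.
\end{definition}

Two moves preserve the subgroup carried. A \emph{subdivision} replaces $e$ by consecutive edges labelled $u$ and $u^{-1}h_e$, with trivial group at the new vertex. A \emph{slide} takes a path $p$ that ends at the origin of $e$ and uses neither $e$ nor $\bar e$. It moves the origin of $e$ to the start of $p$ and changes the label to $[p]h_e$.

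\begin{pro}\label{carriers}
There are constants $E,K,C$ and $1<\mu<\lambda$, and for each proper retract $R$ of $G$ a $G$-graph $\Delta_R$ carrying $R$, such that:
\begin{enumerate}[(a)]
\item $\Delta_R$ has at most $E$ edges, its vertex groups are $K$-quasiconvex, and the traces of its reduced paths are $K$-straight;
\item for each $R$ and $k$, at most $C\mu^k$ elements of $B(k)$ are values of reduced paths in $\Delta_R$;
\item for each $k$, at most $C\mu^k$ elements of $B(k)$ are values of a reduced path, in any of the graphs $\Delta_R$, that crosses no unoriented edge exactly once.
\end{enumerate}
\end{pro}
\begin{proof}
\emph{Step 1: a minimal graph.}
By Lemma~\ref{one-ended}, there is a finite set $\mathcal H$ of representatives for the conjugacy classes of one-ended retracts. Choose $L_0$ so that each of them is generated by elements of length at most $L_0$.

By the theorems of Grushko and Stallings, $R$ is a free product of a free group and conjugates of members of $\mathcal H$. So $R$ is carried by a $G$-graph whose non-trivial vertex groups belong to $\mathcal H$. Among these graphs choose $\Gamma$ of least total edge length and, subject to that, with fewest edges. A vertex with trivial group, other than the base vertex, has valence at least three, since otherwise it could be removed.

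Let $\beta$ be the first Betti number of the underlying graph and $\beta'$ the number of non-trivial vertex groups. Grushko's theorem gives $\beta+\beta'\leq\rk R\leq|X|$. Counting valences shows that $\Gamma$ has at most $3(\beta+\beta')\leq E:=3|X|$ edges.

\smallskip
\emph{Step 2: collapsing short edges.}
Fix an integer $\ell\geq1$. In Steps 2--4 all constants depend only on $G$, $X$ and $\ell$. Suppose that no edge of $\Gamma$ has length in $(\ell,\Lambda+2E\ell]$, where $\Lambda=\Lambda(\ell)$ is a large constant to be determined.

Consider the subgraph consisting of all vertices and all edges of length at most $\ell$. Choose a root in each of its components, with the base vertex as one of the roots. Slide both ends of every other edge to the roots, along at most $E$ short edges. This gives a graph $\Gamma'$ whose total length exceeds that of $\Gamma$ by at most $D=2E^2\ell$. Now collapse each component to its root, and take as vertex group the values of the closed paths in that component. The resulting graph $\Delta$ carries $R$, and all its edges have length greater than $\Lambda$.

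Each vertex group of $\Delta$ is conjugate to a free factor of $R$. It therefore belongs to the finite set $\mathcal A$ of proper retracts generated by elements of length at most $(2E+1)\ell+L_0$. Let $\kappa$ be a common quasiconvexity constant for $\mathcal A$. Subdivisions and slides in $\Delta$ can be performed in $\Gamma'$ with the same effect on lengths. By the minimality of $\Gamma$,
\begin{equation}\label{minimal}
\text{such moves cannot shorten $\Delta$ by more than $D$ in total.}
\end{equation}

\smallskip
\emph{Step 3: reduced paths are straight.}
Let $e$ have origin $v$, and put $A=A_v$. Sliding along $a\in A$ gives $|ah_e|\geq|h_e|-D$. Hence every prefix $u$ of the word for $h_e$ satisfies
\begin{equation}\label{leaves}
d(u,A)\geq|u|-D.
\end{equation}
For $a\in A$, the prefix of length $\lfloor(h_e|a)\rfloor$ is within $\delta+\kappa$ of $A$. So
\begin{equation}\label{C1}
(h_e|a)\leq C_1:=D+\delta+\kappa+1.
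\end{equation}

Let $e'$ also have origin $v$, and let $a\in A$ with $(e',a)\neq(e,1)$. We claim that $(h_e|ah_{e'})$ is bounded by a constant $C_2$.

If $|a|>2C_1+\delta$, then $(a|ah_{e'})=|a|-(a^{-1}|h_{e'})>C_1+\delta$. Together with \eqref{C1} and hyperbolicity, this gives $(h_e|ah_{e'})\leq C_1+\delta$.

Now let $|a|\leq2C_1+\delta$, and put $c=3(2C_1+\delta)+4\delta$. If $a\neq1$, the solutions $u$ of $|u^{-1}au|\leq c$ form finitely many right cosets of the centralizer of $a$. By (H2) they lie within some distance $C_3$ of $\langle a\rangle$, and one $C_3$ works for the finitely many such $a$. Fix an integer $m>D+c+C_3$, and require $\Lambda\geq2m$.

Suppose that $(h_e|ah_{e'})\geq m$, and let $u,u'$ be the prefixes of length $m$ of the words for $h_e,h_{e'}$. We have $(u|h_e)=m$ and $(au'|ah_{e'})\geq m-|a|$. Thus $(u|au')\geq m-|a|-2\delta$, and
\[|u^{-1}au'|\leq3|a|+4\delta\leq c.\]
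If $e'=e$, then $u'=u$ and $a\neq1$, so $d(u,A)\leq C_3$. This contradicts \eqref{leaves}.

If $e'\neq e$, subdivide $e$ after $u$, and call the first part $e_1$. There is now an edge other than $e_1^{\pm1}$ that leaves $v$ and whose word begins with $u'$. It is $e'$ if $e'\neq\bar e$, and the reverse of the second part of $e$ if $e'=\bar e$. Slide its origin to the new vertex along the path $(1,\bar e_1,a)$. This replaces its prefix $u'$ by $u^{-1}au'$ and saves at least $m-c>D$, contradicting \eqref{minimal}. The claim follows.

By \eqref{C1} and the claim,
\[|h_e^{-1}ah_{e'}|\geq|h_e|+|a|+|h_{e'}|-2C_1-2C_2,\qquad |ah_{e'}|\geq|a|+|h_{e'}|-2C_1.\]
In the trace of a reduced path, a subpath of length at most $\Lambda$ contains no whole edge word. It therefore lies in a piece of the form $h_e^{-1}ah_{e'}$, $ah_{e'}$, $h_e^{-1}a$ or $a$. By (H3) there is $K\geq\kappa$ such that, for all sufficiently large $\Lambda$, these traces are $K$-straight. In particular, a reduced path with $k$ edges satisfies
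\begin{equation}\label{additive}
|[p]|\geq\sum_{i=0}^k|a_i|+\sum_{i=1}^k|h_{e_i}|-4Kk.
\end{equation}

\smallskip
\emph{Step 4: counting.}
By (H5), there is $\mu\in(\sqrt\lambda,\lambda)$ such that $P=\sum\mu^{-|a|}$ is finite, where $a$ runs over the union of the members of $\mathcal A$. Our last requirement on $\Lambda$ is $4EP\mu^{4K-\Lambda}\leq1$. By \eqref{additive}, the sum of $\mu^{-|g|}$ over the values $g$ of reduced paths in $\Delta$ is at most
\[\sum_{k\geq0}P^{k+1}(2E)^k\mu^{(4K-\Lambda)k}\leq2P.\]
This gives (b).

Next, let $p$ cross $j\leq E$ distinct edges, with labels $h_1,\ldots,h_j$, each at least twice. Then
\[\sum_{i=1}^k|h_{e_i}|\geq k\Lambda+2\sum_{i=1}^j(|h_i|-\Lambda).\]
The value of $p$ is determined by $h_1,\ldots,h_j$, a sequence of $k$ signed indices, and $a_0,\ldots,a_k$. So the sum of $\mu^{-|g|}$ over all such values, in all graphs $\Delta$ arising from this $\ell$, is at most
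\[2P\sum_{j=0}^E\Bigl(\sum_{h\in G}\mu^{-2(|h|-\Lambda)}\Bigr)^j.\]
This is finite because $\mu^2>\lambda$, which gives (c).

\smallskip
\emph{Step 5: the choice of $\ell$.}
Put $\ell_0=1$ and $\ell_{j+1}=\Lambda(\ell_j)+2E\ell_j$, with $\Lambda(\ell_j)$ an integer. One of the $E+1$ intervals $(\ell_j,\ell_{j+1}]$, $0\leq j\leq E$, contains no edge length of $\Gamma$. Let $\Delta_R$ be the graph obtained with $\ell=\ell_j$. Only $E+1$ values of $\ell$ occur, so the constants can be chosen independently of $R$.
\end{proof}

If $\Delta_R$ carries the retract $R$, then the signed number of crossings of a given edge defines a homomorphism $R\to\Z$. Composing with the retraction extends it to $G$. Hence, if $p$ is the closed reduced path with value $w\in R$,
\begin{equation}\label{crossings}
\begin{split}
&w\notin\V\ \Longrightarrow\ p\text{ crosses no edge exactly once},\\
&w\in G^2\ \Longrightarrow\ p\text{ crosses each edge an even number of times}.
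\end{split}
\end{equation}

To prove Theorem~\ref{net}, we turn the second implication into a statement about $w$ alone. Put $\eta_g(x,y)=\eta(g^{-1}x,g^{-1}y)$, with $\eta$ as in (H4). For $\theta\in(\frac14,\frac12)$ define the \emph{cylinder}
\[Z_\theta(x,y)=\{g\in G\mid\eta_g(x,y)>\theta\}.\]
By (H4), it contains every geodesic $[x,y]$ and lies in the $r$-neighbourhood of each of them, where the integer $r$ depends only on $\delta$ and $\varepsilon$.

Let $M$ be a large integer. Define $c_\theta(x,y):S(M)\to\F_2$ by
\[c_\theta(x,y)(t)=|\{g\in G\mid g,gt\in Z_\theta(x,y)\}|\bmod2,\]
and put $c_\theta(h)=c_\theta(1,h)$. Symmetry and left invariance give $c_\theta(x,y)=c_\theta(x^{-1}y)$ and $c_\theta(h)=c_\theta(h^{-1})$.

Fix $K$, put $r'=r+K$, and assume $M\geq2r'+1$. Let $\gamma$ be a $K$-straight path with some non-overlapping geodesic subpaths singled out, called its \emph{segments}. A position on $\gamma$ is \emph{deep} if it lies on a segment at distance more than $2KM$ from both ends of that segment. Let $\Ex(\gamma)$ be the set of elements of $S(M)$ of the form $(u\tau u')^{\pm1}$, where $|u|,|u'|\leq r'$ and $\tau$ is the label of a subpath of length at most $2KM$ having an endpoint that is not deep.

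\begin{lem}\label{cutting}
To each geodesic word $\sigma$ one can assign a set $\Theta(\sigma)\subseteq\mathbb R$, whose measure tends to $0$ uniformly in $\sigma$ as $M\to\infty$, with the following property. Let $\gamma$ be a $K$-straight path from $x$ to $y$ whose segments spell words $\sigma_1,\ldots,\sigma_k$ with values $h_1,\ldots,h_k$. If $\theta\notin\bigcup_j\Theta(\sigma_j)$, then
\[c_\theta(x,y)=\sum_{j=1}^kc_\theta(h_j)\qquad\text{on }S(M)\setminus\Ex(\gamma).\]
\end{lem}
\begin{proof}
View $\sigma$ as a geodesic from $1$ to $h$. For each vertex $z$ of $\sigma$ at distance $m>2KM$ from $\{1,h\}$, and each $g$ with $d(g,z)\leq r'$, take the closed interval with centre $\eta_g(1,h)$ and radius $2e^{-\varepsilon(m-K-r')}$. Let $\Theta(\sigma)$ be the union of these intervals. At most $2|B(r')|$ of them correspond to each $m$, so its measure is $O(e^{-2\varepsilon KM})$.

Let the $j$-th segment run from $p_j$ to $q_j$. All the cylinders $Z_\theta(x,y)$ and $Z_\theta(p_j,q_j)$ lie within $r'$ of $\gamma$. Let $t\in S(M)\setminus\Ex(\gamma)$, and suppose that $g$ and $gt$ are within $r'$ of positions $z$ and $z'$ on $\gamma$. The subpath between $z$ and $z'$ has length at most $K(M+2r')+K\leq2KM$. So $z$ and $z'$ are deep and lie on the same segment, say the $j$-th. This holds for all choices of $z$ and $z'$. Hence $j$ is determined by $g$, and the pair $g,gt$ is not contained in $Z_\theta(p_i,q_i)$ for $i\neq j$.

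Let $m=d(z,\{p_j,q_j\})$. Then
\[(x|p_j)_g\geq(x|p_j)_z-r'=d(z,p_j)-(x|z)_{p_j}-r'\geq m-K-r',\]
and similarly for $(y|q_j)_g$. By (H4),
\[|\eta_g(x,y)-\eta_g(p_j,q_j)|\leq\eta_g(x,p_j)+\eta_g(y,q_j)\leq2e^{-\varepsilon(m-K-r')}.\]
Since $\theta\notin\Theta(\sigma_j)$, we have $g\in Z_\theta(x,y)$ if and only if $g\in Z_\theta(p_j,q_j)$. The same applies to $gt$. So $g$ contributes equally to the two sides of the required identity at $t$.
\end{proof}

\begin{lem}\label{small support}
Let $\mu$ be as in Proposition~\ref{carriers}. There is a constant $C'$ such that the following holds for all large $M$. If $x,y\in G^2\setminus\T$, then for some $\theta$ the support of $c_\theta(x^{-1}y)$ has at most $C'M^2\mu^M$ elements.
\end{lem}
\begin{proof}
By Theorem~\ref{retract theorem}, $x$ lies in a proper retract $R$. Let $\gamma_x$ be the trace of the closed reduced path in $\Delta_R$ with value $x$. Its segments are the occurrences of the edge words. Define $\gamma_y$ likewise.

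Choose a vertex $o$ within a distance bounded in terms of $\delta$ of all three sides of a geodesic triangle on $1,x,y$. After enlarging $K$, the paths
\[[1,o]\cup[o,x],\qquad[1,o]\cup[o,y],\qquad[x,o]\cup[o,y]\]
are $K$-straight. We give each of them its two evident segments.

At most $4E+6$ different words occur as segments of these five paths. So, for $M$ large independently of $x$ and $y$, some $\theta\in(\frac14,\frac12)$ avoids all the corresponding sets $\Theta(\sigma)$.

By Lemma~\ref{cutting} and \eqref{crossings}, $c_\theta(x)$ vanishes outside $\Ex(\gamma_x)$ and $c_\theta(y)$ vanishes outside $\Ex(\gamma_y)$. Now add the identities of Lemma~\ref{cutting} for the other three paths. Each leg appears twice, so $c_\theta(x)+c_\theta(y)+c_\theta(x^{-1}y)$ vanishes outside their three exceptional sets. Those sets have $O(M^2)$ elements, because each of the three paths has $O(M)$ positions that are not deep.

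It remains to show that $|\Ex(\gamma_x)|=O(M^2\mu^M)$, uniformly in $x$; the same bound then holds for $y$. Consider a subpath with label $\tau$ that contributes to $\Ex(\gamma_x)$, so that $|\tau|\leq M+2r'$. If it lies in one segment, then it lies within $4KM$ of an end of one of at most $2E$ words. This allows $O(M^2)$ labels.

Otherwise $\tau=\tau_1\tau_2\tau_3$, where $\tau_1$ is a suffix of an edge word, $\tau_3$ is a prefix of an edge word (either may be empty), and $\tau_2$ labels a subpath that starts and ends on words for vertex group elements. There are $O(M)$ choices for each of $\tau_1$ and $\tau_3$. Straightness gives $|\tau_2|\leq M+2r'+4K$. By quasiconvexity of the vertex groups, $\tau_2$ is the value of a reduced path, up to multiplication on both sides by elements of $B(K)$. So Proposition~\ref{carriers}~(b) leaves $O(\mu^M)$ choices for $\tau_2$.
\end{proof}

\begin{lem}\label{large support}
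Let $1<\nu<\lambda$. For all large $M$ there is $s\in G^2$ such that, for every $\theta$, the support of $c_\theta(s)$ has at least $\nu^M/3$ elements.
\end{lem}
\begin{proof}
Since $G^2$ is an $|X|$-net, (H1) gives an integer $N$ with $\nu^M\leq N\leq\nu^M+2|X|+1$ and $|S(N)\cap G^2|\geq c\lambda^N$, where $c>0$ is independent of $M$. Choose $s$ uniformly at random in $S(N)\cap G^2$, and spell it by its lexicographically least geodesic word. Every subword is then the least geodesic word for its value. Let $s_i$ be the prefix of length $i$, and put $s[i,j]=s_i^{-1}s_j$.

For $0\leq i\leq N-M$ let $t_i=s[i,i+M]$. Call $i$ \emph{good} if $(s_i,s_{i+M})$ is the only pair $(g,g')$ in the $r$-neighbourhood of this geodesic with $g^{-1}g'=t_i$. Distinct good indices give distinct elements $t_i$, and $c_\theta(s)(t_i)=1$ for every good $i$ and every $\theta$. It suffices to show that each $i$ is good with probability at least $\frac12$.

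If $i$ is not good, a second pair $(g,g')$ gives an equation
\begin{equation}\label{repeat}
t_i=u\,s[j,j']^{\pm1}u',\qquad|u|,|u'|\leq r,\qquad|j'-j-M|\leq2r.
\end{equation}
Let $k$ be the larger of the lengths of $[j,j']\cap[0,i]$ and $[j,j']\cap[i+M,N]$. Fix a large constant $k_0$.

Suppose that $k>k_0$, and that the second intersection is the longer one; the other case is symmetric. Given $j,j',u,u'$ and the sign, the prefix $s_{j'-k}$ determines $t_i$ and $s[j,j'-k]$. By \eqref{repeat} it then determines $s_{j'}$. So there are at most $|B(j'-k)|\,|B(N-j')|=O(\lambda^{N-k})$ possibilities for $s$. Each $k<M-2r$ arises from $O(1)$ intervals $[j,j']$, and there are $O(N)$ intervals altogether. Hence this case has probability $O(\lambda^{-k_0}+N\lambda^{-M})$, with an implied constant independent of $k_0$.

Suppose that $k\leq k_0$, where $M>k_0+2r$. Then $j$ and $j'$ are within $k_0+2r$ of $i$ and $i+M$, respectively. So $\{g,g'\}=\{s_iv,s_{i+M}v'\}$ with $|v|,|v'|\leq k_0+3r$, and one of the following holds:
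\[t_i=v^{-1}t_iv'\ \text{ with }(v,v')\neq(1,1),\qquad\text{or}\qquad(t_iv')^2=vv'.\]
In the first case $v\neq1$, and $t_i$ lies in a coset of the centralizer of $v$ determined by $v$ and $v'$. In the second case $v$ and $v'$ determine $t_i$. By (H2), for fixed $k_0$ there are $O(M)$ possible values of $t_i$. Each has probability $O(\lambda^{-M})$ by (H1).

Taking first $k_0$ and then $M$ large makes the total probability less than $\frac12$. So some $s$ has at least $(N-M)/2\geq\nu^M/3$ good indices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{net}]
Choose $\mu<\nu<\lambda$. Take $M$ so large that Lemmas~\ref{small support} and~\ref{large support} apply and $\nu^M/3>C'M^2\mu^M$. Let $s$ be given by Lemma~\ref{large support}. If $x\in G^2$ and neither $x$ nor $xs$ is a test element, then Lemma~\ref{small support} with $y=xs$ contradicts the choice of $s$. Since $G^2$ is an $|X|$-net, $\T$ is an $(|X|+|s|)$-net.
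\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Let $w\notin\T\cup\V$. By Theorem~\ref{retract theorem}, $w$ lies in a proper retract $R$. By \eqref{crossings}, it is the value of a reduced path in $\Delta_R$ that crosses no edge exactly once. Proposition~\ref{carriers}~(c) shows that $B(k)$ contains at most $C\mu^k$ such elements, whereas $|B(k)|\geq\lambda^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
Theorem~\ref{net} gives $\underline{\rho}_X(\T)>0$. By Theorem~\ref{generic}, it remains to show that $\V$ is negligible if $b\leq1$ and has positive lower density if $b\geq2$. If $b=0$, then $\V$ is empty. Assume $b\geq1$.

For $v\in\Z^b$ let $f_k(v)=|\alpha^{-1}(v)\cap B(k)|$. The sum $\sum_vf_k(v)^2$ counts the pairs $g,h\in B(k)$ with $g^{-1}h\in\ker\alpha$. If $g^{-1}h=z$ has length $j$, then $g^{-1}$ is within $k$ of both $1$ and $z$. By hyperbolicity it is within $k-j/2+O(1)$ of the midpoint of $[1,z]$. Theorem~\ref{statistics}~(a) now gives
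\[\sum_vf_k(v)^2=O\Bigl(\sum_{j\leq2k}\lambda^j(j+1)^{-b/2}\lambda^{k-j/2}\Bigr)=O(\lambda^{2k}k^{-b/2}).\]
By the Cauchy--Schwarz inequality, for every finite $\Omega\subseteq\Z^b$,
\begin{equation}\label{spread}
\frac{|\alpha^{-1}(\Omega)\cap B(k)|}{|B(k)|}=O\bigl((|\Omega|\,k^{-b/2})^{1/2}\bigr).
\end{equation}
Taking $\Omega=\{\pm1\}$ settles the case $b=1$.

Let $b\geq2$. By Theorem~\ref{statistics}~(b), there is a constant $a$ such that, for large $k$, at least two thirds of $B(k)$ maps into $[-T,T]^b$, where $T=a\sqrt k$. Let $m$ be the product of the primes up to some $P\geq2$. For $v\in\Z^b$, obtain $v'$ by increasing the first coordinate by less than $m$ so that it becomes $1$ modulo $m$.

Let $\Omega$ be the set of $v\in[-T,T]^b$ for which $v'$ is not primitive. For $T\geq m$, each such $v'$ is divisible by a prime $p$ with $P<p\leq2T$. Therefore
\[|\Omega|\leq m\sum_{P<p\leq2T}\Bigl(\frac{4T}{mp}+1\Bigr)\Bigl(\frac{4T}{p}+1\Bigr)^{b-1}\leq\frac{(6T)^b}{P}+o(T^b).\]
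By \eqref{spread}, we can fix $P$ so that at most one sixth of $B(k)$ maps into $\Omega$ for all large $k$. Then $\alpha(g)'$ is primitive for at least half of the elements $g\in B(k)$. These elements lie within a fixed distance $L$ of $\V$. Hence $|\V\cap B(k+L)|\geq|B(k)|/(2|B(L)|)$, and $\underline{\rho}_X(\V)>0$ by (H1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
The limits over spheres follow from Theorem~\ref{generic}, (H1) and Theorem~\ref{statistics}~(c). In a free group of rank $n$, the proportion of elements of $B(k)$ whose length has the parity of $k$ tends to $(2n-1)/2n$. So along even $k$ and along odd $k$, the ratio $|\T\cap B(k)|/|B(k)|$ tends to the two averages of the spherical limits with weights $(2n-1)/2n$ and $1/2n$. These are the stated values.
\end{proof}

\begin{rem}\label{depends}
In a free group, let $X_j$ consist of a basis and all reduced words of even length at most $2j$. The ball of radius $k\geq1$ for $X_j$ consists of the reduced words of even length at most $2jk$ and those of odd length at most $2j(k-1)+1$. By Corollary~\ref{exact}, the upper and lower densities of $\T$ with respect to $X_j$ coincide, and as $j\to\infty$ they tend to the limit over even spheres. Thus the density depends on the generating set.
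\end{rem}

\begin{proof}[Proof of Theorem~\ref{profinite}]
Let $N$ be a normal subgroup of finite index and let $g\in G$. Choose a prime $p$ not dividing $|G:N|$. Then $\alpha(N)+p\Z^b=\Z^b$, so $gN\cap\alpha^{-1}(p\Z^b)$ is non-empty. This set is a coset of a subgroup of finite index, hence a net, and so it has positive lower density. It contains no visible element. By Theorem~\ref{generic}, it contains a test element.
\end{proof}

\end{document}
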